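\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Af}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}

\begin{document}

\title[The general fiber of the Baum--Bott map]
{The general fiber of the Baum--Bott map has two components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Baum--Bott map sends a foliation of degree $d$ of the complex projective plane to the
collection of the indices of its singular points. Lins Neto and Pereira computed its generic
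rank, and left open whether its general fiber is irreducible. We show that, for every
$d\geq 3$, the general fiber has exactly two irreducible components, distinguished by a square
root of the product of the indices. We prove the corresponding result for polynomial vector
fields on $\CC^2$, showing along the way that the Baum--Bott and Camacho--Sad formulas are
the only relations among their indices.
\end{abstract}

\maketitle

\section{Introduction}

In 1970, Baum and Bott \cite{BB} found a global constraint on the singular points of a
holomorphic foliation by curves. A general foliation of degree $d$ of the complex projective
plane has $N:=d^2+d+1$ singular points. If $J$ is the linear part at one of them of a vector
field defining the foliation, the number $(\tr J)^2/\det J$ is called the \emph{Baum--Bott
index} of the point; it carries the same information as the ratio of the eigenvalues of $J$.
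The constraint is that the $N$ indices add up to $(d+2)^2$.

G\'omez-Mont and Luengo \cite{GL} asked whether there are other relations. This is a question
about the \emph{Baum--Bott map}, which sends a foliation to the collection of its indices.
It was answered by Lins Neto and Pereira \cite{LP}, who showed that there are none for any
$d\geq 2$; see also Guillot \cite{G} for $d=2$. It follows that the general fiber of the map,
that is, the space of foliations with given general indices, has dimension $3d+2$. Whether
this fiber is irreducible was left open in \cite{LP}.

For $d=2$ the general fiber has the dimension of $\mathrm{PGL}_3$, and Lins Neto \cite{Ln}
proved that it consists of 240 orbits. For $d\geq 3$ the foliations in a general fiber have
$3d-6$ moduli, and, as far as we know, the number of components had not been determined for
any such $d$.

There is a parallel problem for polynomial vector fields of degree $d$ on $\CC^2$, which
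correspond to the foliations leaving the line at infinity invariant. Here the indices satisfy
a second relation, due to Camacho and Sad \cite{CS}. For $d=2$, Ilyashenko and Moldavskis
\cite{IM}, Thm.~4, showed that the corresponding map has maximal rank, and deduced a rigidity
theorem for generic quadratic vector fields. Finer invariants of the singular points in the
quadratic case are studied in \cite{R} and \cite{GR}. In one variable, the analogous spaces
of differentials with given residues are studied in \cite{CGPT}.

In this article we determine the components of the general fiber in both settings, for every
$d\geq 3$. Theorem~\ref{main} states that there are exactly two. That there are at least two
follows from Proposition~\ref{root}: once the singular points are ordered, the product of
their indices has a single-valued square root. (For polynomial vector fields, the factors
corresponding to the points at infinity are their Camacho--Sad indices.) The sign of this root
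is an invariant which the indices do not determine. By Corollary~\ref{field}, it accounts for
all the rational functions of a foliation that depend algebraically on the indices.
Theorem~\ref{main} also extends the rank computation of \cite{IM} to all degrees.

Most of the work goes into showing that there are at most two components. We let three
singular points merge into a nilpotent one, and prove in Proposition~\ref{rank} that no new
relation appears among the remaining indices. Unfolding the nilpotent point so as to prescribe
the three indices then takes a single square root. Since the three points are arbitrary, the
finite part of the Stein factorization of the Baum--Bott map can branch only where an index
vanishes, and Kummer theory finishes the proof. Of the results on ranks quoted above, only
those for $d=2$ are used, to start an induction.

The hypothesis $d\geq 3$ is necessary, by \cite{Ln}. Our results concern the general fiber
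only; we do not describe the special ones.

In Section 2 we fix notation that covers both settings at once. In Section 3 we study the
degenerations that occur in codimension one, and construct the square root. Section 4 deals
with foliations having a nilpotent singular point. The main theorem is proved in Section 5.

\section{The Baum--Bott map}

\begin{para}\label{fields} (\textit{Vector fields})
Let $x,y$ be coordinates on $\CC^2\subset\PP^2$, and $L$ the line at infinity. Fix
$e\in\{0,1\}$ once and for all. For $d\geq 2$, let $V_d$ be the space of vector fields
$$
P\dd_x+Q\dd_y+G\,(x\dd_x+y\dd_y),
$$
where $P$ and $Q$ are polynomials of degree at most $d$, and $G$ is a form of degree $d$,
which is required to be zero if $e=1$. Thus $\PP(V_d)$ compactifies the space of all
foliations of degree $d$ if $e=0$, and the space of those leaving $L$ invariant if $e=1$.

We have $V_d=H^0(\cE)$, where $\cE:=T_{\PP^2}(d-1)$ if $e=0$, and
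$$
\cE:=T_{\PP^2}(-\log L)(d-1)\cong\cO(d)^{\oplus 2}
$$
if $e=1$. In both cases $\cE$ is a quotient of a sum of copies of $\cO(d)$. So, if $d\geq 3$,
we can prescribe the 2-jet of a section of $\cE$ at one point, or its 1-jets at two distinct
points.

A \emph{zero} of $v\in V_d$ is a zero of $v$ as a section of $T_{\PP^2}(d-1)$. It is
\emph{nondegenerate} if the linear part of $v$ at it is invertible. If $e=1$, the zeros on $L$
are called \emph{boundary} zeros. All other zeros, and all zeros if $e=0$, are called
\emph{interior}.

Let $U_d\subset\PP(V_d)$ be the open set where all zeros are nondegenerate. A member of $U_d$
has $N:=d^2+d+1$ zeros, of which $m:=e(d+1)$ are boundary and $n:=N-m$ are interior.
Conversely, if $v$ has $N$ nondegenerate zeros, then it has no others, and $[v]\in U_d$.
This is clear if the zeros of $v$ are isolated. And if $v$ vanished on a curve, then removing
the divisorial part of its zero scheme would give a field of lower degree with only isolated
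zeros, and too many of them.
\end{para}

\begin{para} (\textit{Indices})
The \emph{index} of a nondegenerate zero with linear part $J$ is
$$
\phi(J):=(\tr J)^2/\det J.
$$
At a boundary zero, choose local coordinates $(r,z)$ with $L=\{z=0\}$, and write
$v=a\dd_r+zg\dd_z$. Then $a$ and $g$ are the components of $v$ in a local frame of $\cE$, and
the eigenvalues of $J$ are $\dd a/\dd r$ and $g$. The \emph{Camacho--Sad index} is
$\lambda:=g/(\dd a/\dd r)$, and we have $\phi(J)=\lambda+2+\lambda^{-1}$.

Let $[v]\in U_d$. Let $b_1,\dots,b_n$ be the indices of its interior zeros, and
$\lambda_1,\dots,\lambda_m$ the Camacho--Sad indices of its boundary zeros. The Baum--Bott
formula (\cite{BB}, or \cite{Br}, Ch.~3) reads
\begin{equation}\label{BBf}
b_1+\dots+b_n=c(\lambda),\quad\text{where}\quad
c(\lambda):=(d+2)^2-\sum_{j=1}^m(\lambda_j+2+\lambda_j^{-1}).
\end{equation}

Suppose $e=1$. Call the homogeneous part $P_d\dd_x+Q_d\dd_y$ of degree $d$ the \emph{top part}
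of $v$. Computing in the chart $(r,z)=(y/x,1/x)$ we get
\begin{equation}\label{top}
\frac{P_d\,dy-Q_d\,dx}{yP_d-xQ_d}=\sum_{j=1}^m\lambda_j\frac{dl_j}{l_j},
\end{equation}
where the $l_j$ are linear forms in $x,y$ defining the boundary zeros. Contracting with
$x\dd_x+y\dd_y$ gives the Camacho--Sad formula $\sum\lambda_j=1$.
\end{para}

\begin{para}\label{map} (\textit{The map})
Let $\Lambda$ be a point if $e=0$, and
$\Lambda:=\{\lambda\in(\CC^*)^m\mid\sum\lambda_j=1\}$ if $e=1$. Let
$H\subset\Lambda\times\CC^n$ be the hypersurface defined by \eqref{BBf}. It is smooth and
irreducible, of dimension $N-1-e$.

Let $M$ be the variety parameterizing members of $U_d$ together with an ordering of their
interior zeros and an ordering of their boundary zeros. It is a finite \'etale cover of $U_d$,
with an action of $\Gamma:=S_n\times S_m$ which is simply transitive on the fibers. The
\emph{Baum--Bott map} is
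$$
\beta_d\colon M\longrightarrow H,\qquad
\beta_d:=(\lambda_1,\dots,\lambda_m,b_1,\dots,b_n).
$$
It is $\Gamma$-equivariant. The map usually given this name is the induced map
$U_d\to H/\Gamma$. Since $\Gamma$ acts freely at a general point of $H$, the two maps have the
same general fibers.

The $N$ indices are locally holomorphic functions of $v$, and the map $H\to\CC^N$ they define
has finite fibers. So $\beta_d$ is dominant if and only if their differentials span a space
of dimension $N-1-e$ at a general point of $V_d$. We use the following known result:
\begin{equation}\label{base}
\beta_2\text{ is dominant.}
\end{equation}
For $e=0$ it is the case $d=2$ of the main theorem of \cite{LP}. For $e=1$ it is \cite{IM},
Thm.~4, which says that the indices have rank 5 at a generic quadratic vector field.
\end{para}

From now on we assume that $d\geq 3$.

\section{The discriminant}

\begin{para}\label{special} (\textit{Special zeros})
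Call a zero of $v\in V_d$ \emph{special} if it is of one of the following types, the last two
occurring only if $e=1$:
\begin{enumerate}
\item an interior zero with $\tr J=0$;
\item an interior zero with $\det J=0$;
\item a boundary zero with $\dd a/\dd r=0$;
\item a boundary zero with $g=0$.
\end{enumerate}
By what was said about jets in \ref{fields}, the pairs $([v],p)$ such that $p$ is a zero of
type $i$ form an irreducible variety of dimension $\dim\PP(V_d)-1$. For the same reason, the
triples $([v],p,p')$ such that $p$ and $p'$ are distinct special zeros form a set of dimension
$\dim\PP(V_d)-2$. Hence the closure of the set of those $[v]$ having a zero of type $i$ is a
prime divisor $\Delta_i\subset\PP(V_d)$. A general member of $\Delta_i$ has exactly one special
zero, and its 2-jet there is general of that type.

If $e=1$, we can prescribe the 1-jet of $v$ at the origin without changing its top part. So
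$\Delta_1$ and $\Delta_2$ dominate the projective space of top parts.
\end{para}

\begin{lemma}\label{local}
Let $[v]$ be a general point of $\Delta_i$, and $w\in V_d$ general. As $t\to0$, the numbers
$b_1,\dots,b_n,\lambda_1,\dots,\lambda_m$ attached to $v+tw$ have finite nonzero limits, with
the following exceptions:
\begin{enumerate}
\item if $i=1$, one of the $b$'s has order $2$ in $t$;
\item if $i=2$, two of the $b$'s have order $-1/2$;
\item if $i=3$, two of the $\lambda$'s have order $-1/2$;
\item if $i=4$, one of the $b$'s has order $-1$, and one of the $\lambda$'s has order $1$.
\end{enumerate}
The monodromy of the zeros around $t=0$ is a transposition if $i=2$ or $i=3$, and is trivial
otherwise.
\end{lemma}

\begin{proof}
We need only look near the special zero $p$ of $v$. Below, $c_1$ and $c_2$ denote constants,
which are nonzero because the jets of $v$ and $w$ at $p$ are general.

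If $i=1$, the zero $p$ is nondegenerate, and the trace at the nearby zero vanishes to order
one in $t$.

If $i=2$, the linear part at $p$ has rank one and nonzero trace. Choose coordinates in which
the first component of $v$ has nonzero differential at $p$ and the second has zero
differential. The first component of $v+tw$ vanishes on a smooth curve, with parameter $\xi$,
on which the second component is $c_1\xi^2+c_2t+O(\xi^3,t\xi,t^2)$. So there are two zeros,
with $\xi\sim\pm(-c_2t/c_1)^{1/2}$. Up to a unit, the Jacobian determinant at them is the
derivative of this expression in $\xi$, which has order $1/2$.

If $i=3$, then $g(p)\neq 0$, so the nearby zeros lie on $L$. There the function $a$ attached
to $v+tw$ is $c_1r^2+c_2t+O(r^3,tr,t^2)$, and we conclude as before.

If $i=4$, the curve $a=0$ has $z$ as a parameter, and on it $g=c_1z+c_2t+\cdots$. So there is
one boundary zero, at which $g$ has order 1, and one interior zero, at which $z$ has order 1.
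At the latter, the trace tends to $\dd a/\dd r(p)\neq0$, and the determinant is $z$ times the
Jacobian determinant of $(a,g)$, which is a unit.
\end{proof}

\begin{proposition}\label{irr}
The variety $M$ is irreducible, and $M\to\Lambda$ is dominant with irreducible general fiber.
\end{proposition}

\begin{proof}
Suppose $e=0$. Since the values of $v$ at two distinct points can be prescribed, the variety
of triples $([v],p,p')$, where $p\neq p'$ are zeros of $v$, is irreducible. So the monodromy
group of the zeros over $U_d$ is 2-transitive. By Lemma~\ref{local} it contains a
transposition. Hence it is $S_n$, and $M$ is irreducible.

Suppose $e=1$. Let $T$ be the variety of top parts, up to scalars, with nondegenerate and
ordered boundary zeros. By \eqref{top}, $T$ is the product of $\Lambda$ with the space of
$m$-tuples of distinct points of $L$. The map $M\to T$ is smooth, so it is enough to show that
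its general fiber is irreducible. The fields with a given general top part form an affine
space, in which the values at two distinct points of $\CC^2$ can still be prescribed. Since
$\Delta_2$ dominates the space of top parts, this affine space meets $\Delta_2$ transversally
at a general point of $\Delta_2$. So the monodromy group of the interior zeros over it is
$S_n$, as before.
\end{proof}

\begin{proposition}\label{root}
There is a regular function $\sigma$ on $M$ such that
$$
\sigma^2=\prod_{i=1}^nb_i\prod_{j=1}^m\lambda_j.
$$
The group $\Gamma=S_n\times S_m$ acts on $\sigma$ through the product $\chi$ of the two sign
characters.
\end{proposition}

\begin{proof}
The right-hand side is a rational function $\Pi$ on $\PP(V_d)$. It is regular and nonzero
outside the $\Delta_i$. By Lemma~\ref{local},
$$
\operatorname{div}(\Pi)=2\Delta_1-\Delta_2-\Delta_3,
$$
where $\Delta_3:=0$ if $e=0$. On the other hand, the function field of the double cover
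$M/\ker\chi$ of $U_d$ is obtained by adjoining the square root of a rational function $\psi$
on $\PP(V_d)$. By Lemma~\ref{local}, this extension ramifies exactly over $\Delta_2+\Delta_3$.
So $\operatorname{div}(\Pi/\psi)$ is twice a divisor, necessarily of degree zero and hence
principal. Thus $\Pi/\psi=f^2$ for a rational function $f$ on $\PP(V_d)$. Put
$\sigma:=f\sqrt\psi$. It is regular on the smooth variety $M$ because its square is.
\end{proof}

\begin{para}\label{val} (\textit{Two kinds of valuations})
Let $k$ be an algebraic closure of $\CC(\Lambda)$; so $k=\CC$ if $e=0$. Let $M_k$ and $H_k$ be
the corresponding geometric generic fibers of $M$ and $H$ over $\Lambda$. By
Proposition~\ref{irr}, $M_k$ is a smooth irreducible variety over $k$. Also, $H_k$ is the
hyperplane $b_1+\dots+b_n=c$ of $\Af^n_k$, where $c:=c(\lambda)\in k$ is nonzero. The group
$S_n$ acts on both.

The field $k(M_k)$ has valuations $\nu_i$, for $1\leq i\leq n$, and $\nu_{ij}$, for $i\neq j$,
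with values in $\ZZ$, such that
\begin{equation}\label{nu}
\nu_i(b_l)=\begin{cases}2&\text{if }l=i,\\0&\text{otherwise,}\end{cases}
\qquad
\nu_{ij}(b_l)=\begin{cases}-1&\text{if }l\in\{i,j\},\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, by Lemma~\ref{local} and symmetry, $\CC(M)$ has such valuations, lying over
$\Delta_1$ and $\Delta_2$ with ramification indices 1 and 2 respectively. They are trivial on
$\CC(\Lambda)$, because, if $e=1$, these divisors dominate the space of top parts. So they
extend without ramification to $k(M_k)=\CC(M)\otimes_{\CC(\Lambda)}k$.
\end{para}

\section{Nilpotent singularities}

\begin{para}\label{W} (\textit{A linear system})
Give $x$ weight 1 and $y$ weight 2. Let $W\subset V_d$ be the subspace of fields all of whose
terms have positive weight. In other words, the coefficient of $\dd_x$ lies in the ideal
$(y,x^2)$, and that of $\dd_y$ in $(y^2,xy,x^3)$. A general member of $W$ has a zero of
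multiplicity three at the origin, with nilpotent linear part. We will study the other zeros by
letting the field acquire the line $\ell:=\{y=0\}\subset\PP^2$ as a line of zeros.

Let $V'\subset V_{d-1}$ be the subspace of fields whose coefficient of $\dd_y$ vanishes at the
origin. Then $yV'\subset W$. For $v\in V'$ and $w\in W$, write
$$
v|_{y=0}=A\,\dd_x+xB\,\dd_y,\qquad w|_{y=0}=x^2C\,\dd_x+x^3D\,\dd_y.
$$
Here $A,B,C,D\in\CC[x]$ are arbitrary polynomials subject to
$$
\deg A\leq d-e,\quad \deg B\leq d-2,\quad \deg C\leq d-e-1,\quad \deg D\leq d-3.
$$
Put
$$
R:=BC-AD,\qquad h:=2d-3-e,
$$
so that $\deg R\leq h$.

Given $B$ of degree $d-2$, call a polynomial $R$ \emph{admissible} if it has degree $h$, has
simple roots $x_1,\dots,x_h$, and is prime to $xB$. In this case, put
$$
\rho_i:=\frac{B(x_i)^2}{x_iR'(x_i)}\quad(i=1,\dots,h).
$$
If $e=1$, put also $\rho_{h+1}:=-\mathrm{lc}(B)^2/\mathrm{lc}(R)$, where $\mathrm{lc}$ denotes
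the leading coefficient. In both cases we get a vector $\rho=\rho(B,R)\in\CC^{2d-3}$, whose
entries are residues of $B^2dx/(xR)$.
\end{para}

The next lemma reduces to the classical fact that the multipliers at the fixed points of a
polynomial in one variable satisfy only one relation. We include a proof.

\begin{lemma}\label{res}
Let $B$ have degree $d-2$, with $B(0)\neq0$. Then $R\mapsto\rho(B,R)$ is a submersion at a
general polynomial $R$ of degree $h$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_h$ be distinct nonzero numbers, and $f:=x\prod(x-x_i)$. We claim that
$(x_i)\mapsto(1/f'(x_i))$ is a local isomorphism. A tangent vector corresponds to a polynomial
$\dot f$ of degree at most $h$ with $\dot f(0)=0$. If it is in the kernel of the differential,
then $\dot f\,dx/f^2$ has no residue at the $x_i$. This form is regular at infinity, so it has
no residue at 0 either. Thus it has a rational primitive, with at most simple poles at the
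roots of $f$, vanishing to order at least $h+1$ at infinity. Such a primitive is a constant
multiple of $1/f$. Hence $\dot f$ is a constant multiple of $f'$. Since $\dot f(0)=0$ and
$f'(0)\neq 0$, we get $\dot f=0$, as claimed.

Now take $R=\kappa\prod(x-\tau x_i)$. For $i\leq h$ we have
$\kappa\tau^h\rho_i=B(\tau x_i)^2/f'(x_i)$. By the claim, for fixed $\kappa\neq 0$ and small
$\tau\neq0$, the functions $\rho_1,\dots,\rho_h$ of $x_1,\dots,x_h$ have independent
differentials. If $e=1$, the remaining entry is $-\mathrm{lc}(B)^2/\kappa$, which depends on
$\kappa$ alone.
\end{proof}

Put $N':=d^2-d+1$, so that $N'+(2d-3)=N-3$.

\begin{lemma}\label{pert}
Let $v\in V'$ and $w\in W$. Assume that $[v]\in U_{d-1}$, that $v$ has no zero on $\ell$, that
$\deg B=d-2$, and that $R$ is admissible. Then, for small $\eps\neq0$, the field
$yv+\eps w\in W$ has $N-3$ nondegenerate zeros other than the origin, $m$ of them boundary
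zeros. They consist of $N'$ \emph{old} zeros, tending to those of $v$, and $2d-3$ \emph{new}
zeros, tending to $\ell$.

The old indices, and the products of $\eps$ with the new indices, extend to holomorphic
functions of $(v,w,\eps)$ at $\eps=0$. There they are equal to the indices of $v$ and the
entries of $\rho$, respectively.
\end{lemma}

\begin{proof}
Off $\ell$, the field is a nonvanishing multiple of $v+\eps w/y$, a holomorphic perturbation of
$v$. This gives the old zeros, $e\cdot d$ of them boundary zeros.

Put $y=\eps Y$. The two components of $yv+\eps w$, divided by $\eps$, become
$$
(YA+x^2C,\ YxB+x^3D)+O(\eps).
$$
For $\eps=0$ this pair has one zero with $x=x_i$, for each $i=1,\dots,h$. Using the equations
$YA=-x^2C$ and $YxB=-x^3D$, we find that its Jacobian determinant with respect to $(x,Y)$
at this zero is
$$
(x^3R)'(x_i)=x_i^3R'(x_i)\neq 0.
$$
So $yv+\eps w$ has a zero near $(x_i,0)$, depending holomorphically on $(v,w,\eps)$, with
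determinant $\eps x_i^3R'(x_i)+O(\eps^2)$ and trace $x_iB(x_i)+O(\eps)$. Its index is
$\eps^{-1}(\rho_i+O(\eps))$.

Suppose $e=1$. Let $A_*,B_*,C_*,D_*$ be the coefficients of $A,B,C,D$ in the highest degrees
allowed in \ref{W}. The top part of $yv+\eps w$ satisfies
\begin{align*}
P_d(1,r)&=A_*r+C_*\eps+\cdots,\\
rP_d(1,r)-Q_d(1,r)&=-B_*r-D_*\eps+\cdots,
\end{align*}
up to terms of order two in $(r,\eps)$. So there is a boundary zero at
$r=-\eps D_*/B_*+O(\eps^2)$. By \eqref{top}, its Camacho--Sad index is
$-\eps\,\mathrm{lc}(R)/B_*^2+O(\eps^2)$. Hence it is nondegenerate, and its index is
$\eps^{-1}(\rho_{h+1}+O(\eps))$.
\end{proof}

\begin{proposition}\label{rank}
Assume that $\beta_{d-1}$ is dominant. Then there is a member of $W$ having $N-3$ nondegenerate
zeros other than the origin, $m$ of them boundary zeros, whose indices, as local functions on
$W$, have rank at least $N-3-e$.
\end{proposition}

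\begin{proof}
In the situation of Lemma~\ref{pert}, let $b'_1,\dots,b'_{N'}$ be the old indices. By the
Baum--Bott formula for $v$,
$$
b'_1+\dots+b'_{N'}=(d+1)^2+\eps\mu(v,w)+O(\eps^2),
$$
where $\mu$ is linear in $w$. Let $b'$ be a list of $N'-1-e$ of the old indices. Consider the
map $\Phi_\eps$ of $(v,w)$ whose components are $b'$, the products of $\eps$ with the new
indices, and $\eps^{-1}(\sum b'_j-(d+1)^2)$. It has $N-3-e$ components, and extends
holomorphically to $\eps=0$, with
$$
\Phi_0=(b'(v),\ \rho(B,R),\ \mu(v,w)).
$$
If $\Phi_0$ is a submersion at some point, then so is $\Phi_\eps$ for small $\eps\neq 0$. As
$\Phi_\eps$ is a function of the indices of $yv+\eps w\in W$, the proposition will follow. We
will find such a point by letting a zero of $v$ approach $\ell$.

Let $q:=(1,0)$, and let $V''\subset V'$ be the subspace of fields vanishing at $q$. Every field
$v_1\dd_x+v_2\dd_y$ in $V_{d-1}$ with a zero $(x_0,y_0)\in\CC^2$ is affinely equivalent to a
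member of $V''$. Indeed, the polynomial $(x-x_0)v_2-(y-y_0)v_1$ vanishes at $(x_0,y_0)$, hence
also at another point, and we may move these two points to $q$ and the origin. Since the
indices are affine invariants, their generic rank on $V''$ is equal to their generic rank on
$V_{d-1}$, which is $N'-1-e$. On $V''$, the polynomials $A$ and $B$ are subject only to the
bounds on their degrees and to $A(1)=B(1)=0$. Since $d\geq 3$, a general $v_0\in V''$ has
therefore the following properties:
\begin{enumerate}
\item[(a)] $[v_0]\in U_{d-1}$, and, for a suitable list $b'$, the map $b'|_{V''}$ is a
submersion at $v_0$;
\item[(b)] $\deg A=d-e$, $\deg B=d-2$, $B(0)B'(1)\neq0$ and $\gcd(A,xB)=x-1$;
\item[(c)] the linear part $J_0$ of $v_0$ at $q$ has nonzero trace.
\end{enumerate}
By (b), $q$ is the only zero of $v_0$ on $\ell$. Fix such a $v_0$, and a general polynomial
$R_0$ of degree $h$. Then $R_0$ is admissible, and in particular $R_0(1)\neq0$.

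For $v\in V'$ near $v_0$, let $\eta(v)$ be the $y$-coordinate of the zero of $v$ near $q$. Then
$\eta$ vanishes on $V''$. Also, $d\eta\neq 0$ at $v_0$, because members of $V'$ take arbitrary
values at $q$. Regard $v\in V'$ and $R$ as independent variables. By (a) and Lemma~\ref{res},
the map $(\eta,b',\rho)$ is a submersion at $(v_0,R_0)$, its Jacobian matrix being block
triangular. Hence there is a holomorphic disc $(v_\eta,R_\eta)$ through $(v_0,R_0)$, with
parameter $\eta$, on which $b'$ and $\rho$ are constant.

Fix a subspace $W_0\subset W$ mapping isomorphically onto the space of pairs $(C,D)$. It has
dimension $h+1$. For small $\eta\neq0$, the field $v_\eta$ has no zero on $\ell$, so its
polynomials $A$ and $B$ are coprime. Then $w\mapsto BC-AD$ is an isomorphism from $W_0$ onto
the space of polynomials of degree at most $h$. Let $w_\eta\in W_0$ correspond to $R_\eta$.

For $\eta=0$, the image of this linear map consists of multiples of $x-1$, and so does not
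contain $R_0$. Its kernel is spanned by the field $w_*$ with $C=A/(x-1)$ and $D=B/(x-1)$.
Therefore $\|w_\eta\|\to\infty$ as $\eta\to0$, and every limit point of $w_\eta/\|w_\eta\|$ is
a nonzero multiple of $w_*$. Notice that
\begin{equation}\label{wstar}
w_*(q)=A'(1)\dd_x+B'(1)\dd_y=J_0(\dd_x).
\end{equation}

Now let $q_\eta$ be the zero of $v_\eta$ near $q$, and $J_\eta$ the linear part there. Let
$\|w\|=1$. Under the perturbation $v_\eta+\eps w/y$, this zero moves with velocity
$O(\eta^{-1})$ at $\eps=0$, and so the derivative of its linear part with respect to $\eps$ is
$$
-\eta^{-2}\,w(q_\eta)\otimes dy+O(\eta^{-1}).
$$
The other zeros of $v_\eta$ stay away from $\ell$. Hence, uniformly for $\|w\|=1$,
\begin{equation}\label{pole}
\eta^2\mu(v_\eta,w)=-d\phi_{J_\eta}\bigl(w(q_\eta)\otimes dy\bigr)+O(\eta).
\end{equation}
The differential of $\phi$ is
$$
d\phi_J(E)=\frac{2\tr J\,\tr E}{\det J}-\phi(J)\tr(J^{-1}E).
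$$
For $E=w_*(q)\otimes dy$, Equation~\eqref{wstar} gives $\tr E=B'(1)$ and
$\tr(J_0^{-1}E)=dy(\dd_x)=0$. So $d\phi_{J_0}(E)\neq0$, by (b) and (c). It follows from
\eqref{pole} that $|\mu(v_\eta,w_\eta)|\to\infty$ as $\eta\to0$.

Thus there are arbitrarily small $\eta\neq0$ at which $\mu(v_\eta,w_\eta)$ has nonzero
derivative. Near such a point, $(v,R)$ are coordinates on $V'\times W_0$. The map $(b',\rho)$
is a submersion there, and is constant on the disc. So $\Phi_0=(b',\rho,\mu)$ is a submersion
at $(v_\eta,w_\eta)$.
\end{proof}

\section{The general fiber}

\begin{para}\label{setup} (\textit{The fields})
Keep the notation of \ref{val}, and put
$$
K:=k(H_k),\qquad K_0:=k(b_4,\dots,b_n),\qquad s:=b_1+b_2+b_3.
$$
Then $K=K_0(b_1,b_2)$ is purely transcendental over $K_0$, and $s=c-b_4-\dots-b_n$ is a
nonzero element of $K_0$. Let $\Omega$ be an algebraic closure of $K_0$, and put
$$
F:=\Omega(b_1,b_2)\bigl(\sqrt{b_1b_2b_3}\bigr)\supset K.
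$$
\end{para}

The proof of the next lemma uses the standard weighted rescaling of a nilpotent singular point
to a Li\'enard system.

\begin{lemma}\label{unfold}
Assume that $\beta_{d-1}$ is dominant. Then there is an $F((t))$-point of $M_k$ at which, for
each $i$, the function $b_i$ takes a value in $F[[t]]$ with constant term $b_i\in F$. In
particular, $\beta_d$ is dominant.
\end{lemma}

\begin{proof}
The part of weight one of a field $u\in W$ is
$$
(\alpha_1y+\alpha_2x^2)\dd_x+(\alpha_3xy+\alpha_4x^3)\dd_y,
$$
where the $\alpha_i$ are arbitrary, since $d\geq3$. Put $\gamma:=2\alpha_2+\alpha_3$ and
$\delta:=\alpha_1\alpha_4-\alpha_2\alpha_3$. If $\alpha_1\neq0$, then, in the coordinates $x$
and $\tilde y:=\alpha_1y+\alpha_2x^2$, this part becomes
$$
\tilde y\,\dd_x+(\gamma x\tilde y+\delta x^3)\,\dd_{\tilde y}.
$$

Consider the variety parameterizing fields $u\in W$ together with ordered lists of $n-3$
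interior and $m$ boundary zeros, all distinct, nondegenerate and different from the origin. It
is \'etale over $W$, so $\alpha_1\delta\neq0$ on a dense open subset of it. The Camacho--Sad
indices of the listed boundary zeros and the indices of the listed interior zeros map it to
$\Lambda\times\CC^{n-3}$, which has dimension $N-3-e$. By Proposition~\ref{rank}, this map is
dominant. So there is $u\in W\otimes\Omega$ with $\alpha_1\delta\neq0$, having $N-3$
nondegenerate zeros other than the origin, at which these numbers are
$\lambda_1,\dots,\lambda_m,b_4,\dots,b_n\in\Omega$.

Let $\xi_1,\xi_2,\xi_3\in F$ be distinct, and $f(X):=\prod(X-\xi_i)$. Put
$$
u_t:=u+\frac{\delta}{\alpha_1}\Bigl(\prod_{i=1}^3(x-t\xi_i)-x^3\Bigr)\dd_y.
$$
By Hensel's lemma, the $N-3$ zeros of $u$ lift to nondegenerate zeros of $u_t$ over $F[[t]]$.
The added term has degree at most $2<d$, so the $\lambda_j$ do not change. Substituting
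$x=tX$ and $\tilde y=t^2Y$, we get
$$
t^{-1}u_t=Y\dd_X+\bigl(\gamma XY+\delta f(X)\bigr)\dd_Y+O(t).
$$
For $t=0$ this field has nondegenerate zeros at the three points $(\xi_i,0)$, with indices
$-\gamma^2\theta_i/\delta$, where $\theta_i:=\xi_i^2/f'(\xi_i)$. They lift as well. Thus $u_t$
has $N$ distinct nondegenerate zeros over $F((t))$, and defines a point of $M_k$, by
\ref{fields}. All its indices lie in $F[[t]]$. Since $\sum\theta_i=1$, reducing \eqref{BBf}
modulo $t$ gives $-\gamma^2/\delta=s$.

It remains to choose the $\xi_i$ so that $s\theta_i=b_i$ for $i=1,2,3$. Consider the equations
\begin{equation}\label{conic}
\sum_{i=1}^3b_i\zeta_i=0,\qquad\sum_{i=1}^3b_i\zeta_i^2=0.
\end{equation}
The first defines the orthogonal complement of $(1,1,1)$ for the quadratic form in the second.
The restriction of the form to this plane has discriminant $b_1b_2b_3/s$, up to squares. Since
$-s$ is a square in $\Omega$, there is a nonzero solution $\zeta\in F^3$. Its entries are
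nonzero and distinct. Indeed, otherwise they would take only one or two nonzero values. By the
Vandermonde determinant, \eqref{conic} would then force the sum of a nonempty subset of
$\{b_1,b_2,b_3\}$ to vanish, which it does not.

Put $\xi_i:=1/\zeta_i$. Since $\sum\xi_i/f'(\xi_i)=\sum1/f'(\xi_i)=0$, we have
$$
\sum s\theta_i\zeta_i^{\,j}=\sum b_i\zeta_i^{\,j}\quad\text{for } j=0,1,2.
$$
Hence $s\theta_i=b_i$, again by the Vandermonde determinant.

Finally, a regular function on $H_k$ vanishing on the image of $M_k$ vanishes at the point just
constructed. Reducing modulo $t$, we see that it is zero in $F$, hence zero. So $M_k\to H_k$ is
dominant, and thus so is $\beta_d$.
\end{proof}

\begin{theorem}\label{main}
Let $d\geq3$. Consider either the foliations of degree $d$ of $\PP^2$ $(e=0)$, or those leaving
the line at infinity invariant $(e=1)$. Then the Baum--Bott map $\beta_d\colon M\to H$ is
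dominant. Its general fiber is smooth, of pure dimension $(3-e)d+2$, and has exactly two
irreducible components. The function $\sigma$ of Proposition~\ref{root} is constant on each of
them, and takes opposite nonzero values on the two.
\end{theorem}

\begin{proof}
By \eqref{base}, Lemma~\ref{unfold} and induction, the Baum--Bott map is dominant in every
degree $\geq2$. So the general fiber is smooth, of pure dimension
$\dim\PP(V_d)-(N-1-e)=(3-e)d+2$.

Let $K'$ be the algebraic closure of $K$ in $k(M_k)$. The maps $M\to H$ and $M_k\to H_k$ have
the same geometric generic fiber, whose irreducible components correspond to the embeddings of
$K'$ in an algebraic closure of $K$. The product $b_1\cdots b_n$ has a simple zero along the
hyperplane $b_1=0$ of $H_k$, so $K(\sigma)$ is a quadratic extension of $K$ contained in $K'$.
We need only show that $K'=K(\sigma)$.

Let $S$ be the integral closure of $k[H_k]$ in $K'$. Since $M_k$ is normal, the elements of $S$
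are regular functions on $M_k$. Evaluate them at the point given by Lemma~\ref{unfold}. Their
values are integral over $F[[t]]$, and so lie in $F[[t]]$. Reducing modulo $t$, we get a
homomorphism $S\to F$ extending the inclusion of $k[H_k]$. Its kernel is a prime lying over the
zero ideal, and hence is zero. Thus $K'$ embeds in $F$ over $K$. Consequently, $K'$ embeds in
\begin{equation}\label{comp}
K_1(b_1,b_2)\bigl(\sqrt{b_1b_2b_3}\bigr)
\end{equation}
for some finite extension $K_1$ of $K_0$.

We claim that $K'/K$ ramifies over no prime divisor of $H_k$ other than the hyperplanes
$b_i=0$. Suppose that $Z$ is another one over which it does. If $Z$ dominated $\Af^{n-3}_k$
under the projection $(b_4,\dots,b_n)$, its valuation would be trivial on $K_0$, and the
extension \eqref{comp} of $K$ would be unramified over $Z$. So $Z$ is the preimage of a
hypersurface of $\Af^{n-3}_k$. In particular, it is invariant under the translations in the
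direction $\mathbf e_1-\mathbf e_2$, where the $\mathbf e_i$ are the coordinate vectors. Now,
$S_n$ acts on $k(M_k)$, preserving $K$ and hence $K'$. So the same reasoning applies to every
image of $Z$ under $S_n$. It follows that $Z$ is invariant under the translations in all the
directions $\mathbf e_i-\mathbf e_j$. But these act transitively on $H_k$, a contradiction.

By the claim and purity of the branch locus, $\operatorname{Spec}S\to H_k$ is \'etale over
$$
H_k^*:=H_k\cap\{b_1\cdots b_n\neq0\}.
$$
Since $c\neq0$, this open set is the complement of $n$ affine hyperplanes in general position
in an affine space of dimension $n-1\geq2$. Over $\CC$, the fundamental group of such a
complement is free abelian, generated by the loops around the $n$ hyperplanes; see \cite{Ha}.
As $k$ is isomorphic to $\CC$ as an abstract field, $K'$ embeds in
$K(b_1^{1/l},\dots,b_n^{1/l})$ for some $l$. By Kummer theory, $K'$ is generated over $K$ by
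elements $\omega$ such that
$$
\omega^l=b_1^{a_1}\cdots b_n^{a_n}\quad\text{with }a_i\in\ZZ.
$$
Applying the valuations \eqref{nu} to this equation in $k(M_k)$, we find that $l$ divides
$2a_i$ for every $i$, and divides $a_i+a_j$ for all $i\neq j$. So the numbers $a_i/l$ lie all
in $\ZZ$ or all in $\frac12+\ZZ$. Thus $\omega\in K$ or $\omega\in\sigma K$, and
$K'=K(\sigma)$.
\end{proof}

\begin{corollary}\label{field}
Let $d\geq3$. Then
$$
\vartheta:=\sigma\prod_{i<j}(b_i-b_j)\prod_{i<j}(\lambda_i-\lambda_j)
$$
is a rational function on $\PP(V_d)$ which is not a rational function of the $b_i$ and the
$\lambda_j$. Every rational function on $\PP(V_d)$ that is algebraic over the field
$\CC(H)^\Gamma$ of their symmetric functions lies in $\CC(H)^\Gamma(\vartheta)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{root}, $\vartheta$ is $\Gamma$-invariant, and so is a rational function on
$\PP(V_d)$. By Theorem~\ref{main}, the algebraic closure of $\CC(H)$ in $\CC(M)$ is
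$\CC(H)\oplus\CC(H)\sigma=\CC(H)\oplus\CC(H)\vartheta$. Now take $\Gamma$-invariants.
\end{proof}

\end{document}
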